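\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\title{The Singleton bound for large subcodes of cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{94B15, 94B65, 11T71}
\keywords{Cyclic codes, generalized Hamming weights, list decoding, BCH bound, skew cyclic codes}

\begin{document}

\begin{abstract}
We exhibit explicit cyclic codes over a fixed field $\F_q$, of length
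$n\to\infty$ and any prescribed rate $R$, in which every set of at most
$(1-R-3/q)n$ coordinates supports a subcode of dimension only $o(n)$. The
Singleton bound forbids this beyond $(1-R)n$. The construction requires
infinitely many primes with primitive root $q$, so it is unconditional for all
primes $q$ with at most two exceptions. It does not give linear minimum
distance. We also answer a question of Micheli and Papikian: their skew cyclic
rank-BCH codes are direct sums of generalized Gabidulin codes.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Reed--Solomon codes are cyclic and attain the Singleton bound, but their
alphabet grows with their length. Over a fixed field much less is known.
Assmus, Mattson and Turyn \cite{AMT} asked whether long cyclic codes can have
both rate and relative distance bounded away from zero, and the question is
still open; cf. \cite{EKL}. At constant rate, binary primitive BCH codes have
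distance of order $n/\log n$ \cite{Berlekamp}. Berlekamp and Justesen
\cite{BJ} did better, at rates below $1/2$, by observing that certain
concatenated codes are cyclic. The minimum distance is the first term of the
weight hierarchy of Wei \cite{Wei}, whose $r$-th term $d_r$ is the least size
of the support of an $r$-dimensional subcode. This hierarchy governs list
decoding from adversarial erasures \cite{Guruswami}, and for an $[n,k]$ code it
obeys the Singleton bound $d_r\leq n-k+r$.

Micheli and Papikian \cite{MP} recently obtained, from supersingular Drinfeld
modules, arbitrarily long skew cyclic codes over a fixed field that attain the
Singleton bound in the rank metric. Here we ask how much of this optimality is
available to ordinary cyclic codes in the Hamming metric. Let $\ell$ be a prime
modulo which $q$ is a primitive root, let $N$ be the prime-to-$\ell$ part of
$q^{\ell-1}-1$, and let $0<R<1$. Take a Reed--Solomon code of length $N$ and
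rate about $R$ over $\F_{q^{\ell-1}}$, and expand its symbols in the $\ell$-th
roots of unity. The result is a cyclic code $C$ over $\F_q$ of length $n=\ell N$
and rate $R-o(1)$, of the type considered in \cite{BJ,Seguin}. For a set $E$ of
coordinates, let $C(E)$ be the subcode of words supported in $E$.

Our main result (Theorem~\ref{thm:main}) is that \emph{for every set $E$},
\[
\dim C(E)\ \leq\ \max\Bigl\{0,\ |E|-\Bigl(1-R-\frac3q\Bigr)n\Bigr\}
+O_q\Bigl(\frac{n}{\log\log n}\Bigr).
\]
An MDS code of rate $R$ has $\dim C(E)=\max\{0,|E|-(1-R)n\}$. Thus \emph{all
but the first $o(n)$ terms of the weight hierarchy of $C$ are within
$(3/q+o(1))n$ of the Singleton bound} (Corollary~\ref{cor:hierarchy}). In
particular, $C$ is list decodable with lists of size $q^{o(n)}$ from a fraction
of adversarial erasures within $3/q$ of capacity (Corollary~\ref{cor:list}).
There are infinitely many admissible $\ell$ for every prime $q$ with at most two
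exceptions, by a theorem of Heath-Brown \cite{HB}, and for every nonsquare $q$
under the generalized Riemann hypothesis, by a theorem of Hooley \cite{Hooley}.

The defining set of $C$ contains $\ell-1$ Frobenius conjugates of one interval.
The BCH bound uses only one of them, which costs a factor of order
$\ell\asymp\log n$. To use them all, we observe that the conjugates are governed
by different base-$q$ digits of the frequency. A single translation, which does
not affect $\dim C(E)$, therefore moves almost all of them independently. A
convexity argument then allows us to \emph{redistribute the lengths of the
intervals after seeing $E$}, although the code is fixed
(Proposition~\ref{prop:convex}). With lengths adapted to $E$, the conjugates can
be eliminated one at a time by the BCH bound (Section~\ref{s:bounds}).

The result compares with earlier work as follows.
\begin{enumerate}
\item Kudekar et al.\ \cite{KKMPSU} proved that doubly transitive codes,
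including extended BCH and Reed--Muller codes, achieve capacity for
\emph{random} erasures. This does not extend to arbitrary erasures. A
Reed--Muller code of rate $R$ has, for each fixed $j$, a subcode of dimension
$(R-o(1))n/q^j$ supported on $n/q^j$ coordinates.
\item Rudra and Uurtamo \cite{RU}, in the tradition of Thommesen
\cite{Thommesen}, showed that random concatenated codes achieve capacity for
adversarial erasures. Those codes are neither explicit nor cyclic. Ours have a
single inner code, a parity-check code, and involve no random choice. The price
is the gap $3/q$ and a larger list.
\item The capacity theorems for Reed--Solomon codes in \cite{BCPZZ,Jeronimo}
concern alphabets and characteristics that grow with the length. Here both are
fixed.
\item The rank-BCH codes of \cite{MP} turn out to be direct sums of generalized
Gabidulin codes (Proposition~\ref{prop:sum}). This settles the equivalence
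question posed there.
\end{enumerate}
Several ingredients are borrowed. Translating defining sets is the basis of the
shift bound of van Lint and Wilson \cite{vLW}. Lemma~\ref{lem:threshold} is the
argument of \cite{KKMPSU}, applied to frequencies in place of coordinates, and
Lemma~\ref{lem:elimination} is the successive decoding of generalized
concatenated codes \cite{BZ}.

We stress what is not proved. The question of \cite{AMT} amounts to removing the
term $o(n)$ for all sets $E$ of some fixed positive density, and we have not been
able to do that. The bound also says nothing when $1-R\leq3/q$, and so nothing
about binary or ternary codes.

\section{The code of length $\ell N$}\label{s:code}

Fix a prime power $q$ and a real number $0<R<1$. Let $\ell$ be a prime,
sufficiently large in terms of $q$, such that $q$ generates $(\Z/\ell)^\times$.
Put
\[
m=\ell-1,\qquad K=\F_{q^m},\qquad q^m-1=\ell^vN\ \text{ with }\ell\nmid N,
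\qquad n=\ell N,
\]
and let $m_0=\lfloor\log_qN\rfloor$, so that $m_0<m$. We write $\{\theta\}$ for
the fractional part of a real number $\theta$.

\begin{lem}\label{lem:size}
We have $\ell-m_0=O_q(\ell/\log\ell)$. In particular,
$\log_qn=(1+o(1))\ell$.
\end{lem}

\begin{proof}
By Stewart \cite[Thm.~1.2]{Stewart}, for every prime $\ell$ sufficiently large in
terms of $q$, the exponent $v$ of $\ell$ in $q^{\ell-1}-1$ satisfies
\[
v<\ell\exp\Bigl(-\frac{\log\ell}{52\log\log\ell}\Bigr)\log q .
\]
Now use $\ell-m_0\leq v\log_q\ell+3$.
\end{proof}

The group $G=\Z/\ell\times\Z/N$ is cyclic of order $n$, and we use it as the set
of coordinates. Choose $\zeta,\beta\in K^\times$ of orders $\ell$ and $N$. For
$c\in K^G$ and $(j,x)\in G$, put
\[
c_j(y)=\sum_{u\in\Z/\ell}c(u,y)\,\zeta^{ju},\qquad
\widehat c(j,x)=\sum_{y\in\Z/N}c_j(y)\,\beta^{xy}.
\]
By Fourier inversion on $\Z/\ell$, the functions $c_j$ determine $c$.

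\begin{defn}\label{def:code}
Let $C$ be the set of all $c\in\F_q^G$ such that $c_0=0$ and
$\widehat c(1,x)=0$ for all integers $0\leq x<(1-R)N$.
\end{defn}

\begin{prop}\label{prop:code}
We have:
\begin{enumerate}
\item $C$ is a cyclic code of length $n$ and dimension $m\lfloor RN\rfloor$.
Its rate is $R-O(1/\ell)$.
\item For every $c\in C$, the function $\widehat c$ vanishes on
\[
Z=\bigl\{(q^{-i},x)\in G:\ 0\leq i<m,\ \{q^ix/N\}<1-R\bigr\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) The defining conditions are $\F_q$-linear and invariant under translation by
$G$, so $C$ is cyclic. Since $\zeta$ has degree $\ell-1$ over $\F_q$, the map
$(a_u)\mapsto\sum_ua_u\zeta^u$ is a bijection from the vectors of $\F_q^\ell$
with sum zero onto $K$. Hence $c\mapsto c_1$ identifies $C$ with a Reed--Solomon
code over $K$ of dimension $N-\lceil(1-R)N\rceil=\lfloor RN\rfloor$.

(2) If $(q^{-i},x)\in Z$, then $\widehat c(1,q^ix)=0$ by definition. Since $c$ has
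entries in $\F_q$, this value equals $\widehat c(q^{-i},x)^{q^i}$.
\end{proof}

\section{Defining sets and convexity}\label{s:convex}

Fix $E\subseteq G$, and let $K^E$ denote the space of words in $K^G$ supported in
$E$. For $X\subseteq G$, set
\[
V(X)=\{c\in K^E:\ \widehat c\text{ vanishes on }X\},\qquad
\nu(X)=\dim_KV(X).
\]
Vectors over $\F_q$ that are independent over $\F_q$ remain so over $K$.
Proposition~\ref{prop:code}(2) therefore gives
\begin{equation}\label{eq:extend}
\dim_{\F_q}C(E)\leq\nu(Z).
\end{equation}
The advantage of working over $K$ is that $X$ need not be stable under
multiplication by $q$.

\begin{lem}\label{lem:nu}
For $X,X'\subseteq G$ and $a\in\Z/N$:
\begin{enumerate}
\item If $X\subseteq X'$, then $\nu(X')\leq\nu(X)$.
\item $\nu(X)+\nu(X')\leq\nu(X\cup X')+\nu(X\cap X')$.
\item $\nu(X+(0,a))=\nu(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. Part (2) follows from $V(X)\cap V(X')=V(X\cup X')$ and
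$V(X)+V(X')\subseteq V(X\cap X')$. For (3), put $c'(u,y)=\beta^{ay}c(u,y)$. Then
$c'$ has the same support as $c$, and
$\widehat{c'}(j,x)=\widehat c(j,x+a)$.
\end{proof}

For $x\in\Z/N$ and $i\geq0$, let
\[
e_i(x)=\bigl\lfloor q\,\{q^ix/N\}\bigr\rfloor\in\{0,\dots,q-1\}.
\]
These are the digits of $\{x/N\}$ in base $q$. For $0\leq i<m_0$, $b\in\Z/q$ and
$0\leq k\leq q$, define the \emph{arc}
\[
A_i(b,k)=\bigl\{(q^{-i},x)\in G:\ e_i(x)\equiv b+1,\dots,b+k\pmod q\bigr\}.
\]
It is empty when $k=0$. For $\vec b\in(\Z/q)^{m_0}$ and
$\vec k\in\{0,\dots,q\}^{m_0}$, put
\[
A(\vec b,\vec k)=\bigcup_{i<m_0}A_i(b_i,k_i),\qquad
F(\vec k)=q^{-m_0}\sum_{\vec b}\nu\bigl(A(\vec b,\vec k)\bigr).
\]
Let $h=\lfloor q(1-R)\rfloor$, and assume for the rest of the section that
$h\geq1$.

\begin{lem}\label{lem:shift}
$\nu(Z)\leq F(h-1,\dots,h-1)$.
\end{lem}

\begin{proof}
Fix $\vec b$, with $0\leq b_i<q$. The half-open interval of length $q^{-m_0}$
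starting at $\sum_{i<m_0}b_iq^{-i-1}$ contains a number $a/N$ with $a\in\Z$,
because $q^{m_0}\leq N$. Then $e_i(a)=b_i$ for all $i<m_0$.

For any $x$, subtraction with a possible borrow gives
\[
e_i(x-a)\equiv e_i(x)-b_i\quad\text{or}\quad e_i(x)-b_i-1\pmod q .
\]
Suppose $(q^{-i},x)\in A_i(b_i,h-1)$. Then $0\leq e_i(x-a)\leq h-1$, so
\[
\{q^i(x-a)/N\}<h/q\leq1-R.
\]
Thus $Z+(0,a)$ contains all the arcs $A_i(b_i,h-1)$. By
Lemma~\ref{lem:nu}(1) and (3),
\[
\nu(Z)=\nu(Z+(0,a))\leq\nu\Bigl(\bigcup_{i<m_0}A_i(b_i,h-1)\Bigr).
\]
Now average over $\vec b$.
\end{proof}

\begin{prop}\label{prop:convex}
Let $k_0,\dots,k_{m_0-1}$ be independent random variables with values in
$\{0,\dots,q\}$ and $\Ex\,k_i\leq h-1$. Then
\[
\dim_{\F_q}C(E)\leq\Ex\,F(k_0,\dots,k_{m_0-1}).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:nu}(1), $F$ is nonincreasing in each variable. We claim that it
is also convex in each variable. For $1\leq k\leq q-1$,
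\begin{align*}
A_i(b,k)\cup A_i(b+1,k)&=A_i(b,k+1),\\
A_i(b,k)\cap A_i(b+1,k)&=A_i(b+1,k-1).
\end{align*}
Apply Lemma~\ref{lem:nu}(2) to $A(\vec b,\vec k)$ and to the set obtained from it
by replacing $b_i$ with $b_i+1$. Averaging over $\vec b$ gives
\[
2F(\dots,k,\dots)\leq F(\dots,k+1,\dots)+F(\dots,k-1,\dots),
\]
as claimed.

With the other variables fixed, extend $F$ piecewise linearly in the $i$-th
variable. Monotonicity and Jensen's inequality give
\[
F(\dots,h-1,\dots)\leq\Ex\,F(\dots,k_i,\dots).
\]
Since the $k_i$ are independent, we may do this for one variable after another.
We obtain $F(h-1,\dots,h-1)\leq\Ex\,F(\vec k)$, and the proposition follows from
\eqref{eq:extend} and Lemma~\ref{lem:shift}.
\end{proof}

Note that the distributions of the $k_i$ are allowed to depend on $E$.

\section{The bounds}\label{s:bounds}

Throughout this section, $t_j$ ($j\in\Z/\ell$) are independent random variables,
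uniform in $[0,1]$. They are almost surely distinct, so they order $\Z/\ell$ at
random. For $B\subseteq\Z/\ell$, consider the vectors
\[
v_j=(\zeta^{ju})_{u\in B}\in K^B,\qquad j\in\Z/\ell .
\]
We say that $j$ is \emph{new for $B$} if $v_j$ is not in the span of the $v_{j'}$
with $t_{j'}<t_j$. The $v_j$ span $K^B$, so exactly $|B|$ indices are new.

\subsection{A threshold for the inner code}\label{ss:threshold}

We show that the new indices are essentially the first $|B|$. We use the
following form of the sharp threshold theorem \cite{BKKKL,FK}. There is an
absolute constant $\gamma>0$ with this property. Let $\Omega$ be an increasing
family of subsets of an $m$-element set, invariant under a transitive
permutation group. Let $P(t)$ be the probability that a random subset,
containing each element independently with probability $t$, lies in $\Omega$.
Then
\begin{equation}\label{eq:fk}
P'(t)\geq\gamma\,(\log m)\,P(t)\bigl(1-P(t)\bigr),\qquad 0<t<1 .
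\end{equation}

\begin{lem}\label{lem:threshold}
For every $B\subseteq\Z/\ell$, the expected number of indices $j$ that are new
for $B$ and satisfy $t_j>|B|/\ell$ is at most $2\ell/(\gamma\log m)$.
\end{lem}

\begin{proof}
An invertible diagonal matrix sends every $v_j$ to $v_{j+1}$, and the
coordinatewise $q$-th power sends every $v_j$ to $v_{qj}$. Both maps preserve
linear dependence and independence. Since $q$ is a primitive root, the family of
dependent sets of indices is invariant under all affine bijections of $\Z/\ell$.

Let $g(t)$ be the probability that $j$ is new, given that $t_j=t$. By translation
invariance, $g$ does not depend on $j$. Moreover $1-g$ is the function $P$
attached to the increasing family
\[
\Omega=\bigl\{J\subseteq(\Z/\ell)^\times:\ v_0\in\langle v_j:j\in J\rangle_K\bigr\},
\]
which is invariant under the transitive action of $(\Z/\ell)^\times$. Hence $g$
is nonincreasing, and integrating \eqref{eq:fk} gives
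\[
\int_0^1g(1-g)\,dt\leq\frac1{\gamma\log m}.
\]

Put $w=|B|/\ell$. Since exactly $|B|$ indices are new, $\int_0^1g\,dt=w$.
Therefore the two integrals
\[
\int_w^1g\,dt\qquad\text{and}\qquad\int_0^w(1-g)\,dt
\]
have a common value $I$, and the expectation in the lemma is $\ell I$. If
$g(w)\leq1/2$, then $g\leq2g(1-g)$ on $[w,1]$. Otherwise $1-g\leq2g(1-g)$ on
$[0,w]$. In both cases $I\leq2/(\gamma\log m)$.
\end{proof}

\subsection{Successive elimination}\label{ss:elimination}

For $E\subseteq G$, $y\in\Z/N$ and $j\in\Z/\ell$, put
\[
E_y=\{u:(u,y)\in E\},\qquad Y_j=\{y:\ j\text{ is new for }E_y\}.
\]

\begin{lem}\label{lem:elimination}
For all $\vec b$ and $\vec k$, and all distinct values of the $t_j$,
\[
\nu\bigl(A(\vec b,\vec k)\bigr)\leq(\ell-m_0)N+
\sum_{i<m_0}\max\Bigl\{0,\ |Y_{q^{-i}}|-\frac{k_iN}{q}+1\Bigr\}.
\]
\end{lem}

\begin{proof}
Let $V=V(A(\vec b,\vec k))$. For $j\in\Z/\ell$, let $V_j$ be the space of $c\in V$
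such that $c_{j'}=0$ whenever $t_{j'}<t_j$, and let $W_j$ be the image of $V_j$
under $c\mapsto c_j$. The first $V_j$ in the ordering is $V$. The kernel of each
map $V_j\to W_j$ is the next such space, and the last kernel is zero. Hence
\[
\dim_KV=\sum_{j\in\Z/\ell}\dim_KW_j .
\]
For the $\ell-m_0$ indices not of the form $q^{-i}$ with $i<m_0$, we use
$\dim_KW_j\leq N$.

Now let $j=q^{-i}$ with $i<m_0$, and let $c\in V_j$. The value $c_j(y)$ is the
scalar product of $c(\cdot,y)\in K^{E_y}$ with $(\zeta^{ju})_{u\in E_y}$. If
$y\notin Y_j$, it is a linear combination of the values $c_{j'}(y)$ with
$t_{j'}<t_j$, so it vanishes. Thus $c_j$ is supported in $Y_j$.

Let $\beta_i$ be the element of order $N$ with $\beta_i^{q^i}=\beta$. After the
substitution $x'=q^ix$, the vanishing of $\widehat c$ on $A_i(b_i,k_i)$ reads
\[
\sum_{y\in Y_j}c_j(y)\,(\beta_i^{\,y})^{x'}=0
\]
for all $x'$ such that $x'/N$ lies in a certain half-open arc of length $k_i/q$
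in $\mathbb{R}/\Z$. These $x'$ are cyclically consecutive, and there are at least
$\lfloor k_iN/q\rfloor$ of them. The elements $\beta_i^{\,y}$ are distinct and
nonzero, so this is a Vandermonde system. It follows that
$\dim_KW_j\leq\max\{0,|Y_j|-\lfloor k_iN/q\rfloor\}$.
\end{proof}

\subsection{The Singleton bound for large subcodes}\label{ss:main}

Put
\[
\delta=1-R-\frac3q,\qquad
\eta=\frac{\ell-m_0}{\ell}+\frac1N+\frac{2}{\gamma\log m}.
\]
By Lemma~\ref{lem:size}, $\eta=O_q(1/\log\ell)=O_q(1/\log\log n)$.

\begin{thm}\label{thm:main}
Let $C$ be the cyclic code of Definition~\textup{\ref{def:code}}. For every set
$E$ of coordinates,
\[
\dim_{\F_q}C(E)\leq\max\{0,\ |E|-\delta n\}+\eta n .
\]
\end{thm}

\begin{proof}
If $\delta\leq0$, this follows from $\dim C(E)\leq|E|$. So assume $\delta>0$.
Then $h\geq3$ and $(h-2)/q>\delta$.

Suppose first that $|E|\leq(h-2)n/q$. For $t\in[0,1]$, let
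\[
\mu(t)=\frac1N\,\#\{y:\ |E_y|/\ell\geq t\},\qquad\text{so that}\qquad
\int_0^1\mu(t)\,dt=\frac{|E|}{n}.
\]
For $i<m_0$, define
\[
k_i=\bigl\lceil q\,\mu(t_{q^{-i}})\bigr\rceil\in\{0,\dots,q\}.
\]
The residues $q^{-i}$ modulo $\ell$ are distinct, so the $k_i$ are independent.
Also $\Ex\,k_i\leq q|E|/n+1\leq h-1$. Proposition~\ref{prop:convex} therefore
gives $\dim C(E)\leq\Ex\,F(\vec k)$.

Let $z_j$ be the number of $y\in Y_j$ with $|E_y|/\ell<t_j$. Then
$|Y_j|\leq N\mu(t_j)+z_j$, and in particular
\[
|Y_{q^{-i}}|-\frac{k_iN}{q}\leq z_{q^{-i}},\qquad i<m_0 .
\]
Lemma~\ref{lem:elimination} holds for every $\vec b$, so almost surely
\[
F(\vec k)\leq(\ell-m_0)N+m_0+\sum_{j\in\Z/\ell}z_j .
\]
Applying Lemma~\ref{lem:threshold} to each of the $N$ sets $E_y$, we get
$\Ex\sum_jz_j\leq2n/(\gamma\log m)$. Since $m_0\leq\ell-1$, we conclude that
\begin{equation}\label{eq:small}
\dim C(E)\leq(\ell-m_0)N+m_0+\frac{2n}{\gamma\log m}\leq\eta n-1 .
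\end{equation}

If $|E|>(h-2)n/q$, choose $E'\subseteq E$ with $|E'|=\lfloor\delta n\rfloor$.
Deleting one coordinate from $E$ lowers $\dim C(E)$ by at most one. Applying
\eqref{eq:small} to $E'$, we obtain
\[
\dim C(E)\leq|E|-\lfloor\delta n\rfloor+\eta n-1\leq|E|-\delta n+\eta n .
\qedhere
\]
\end{proof}

\begin{cor}\label{cor:hierarchy}
Let $k=\dim C$. For $\eta n<r\leq k$,
\[
n-k+r-\frac{3n}{q}-O_q\Bigl(\frac{n}{\log\log n}\Bigr)\ \leq\ d_r(C)\ \leq\ n-k+r .
\]
\end{cor}

\begin{proof}
The upper bound holds for every linear code \cite{Wei}. If $E$ is the support of
an $r$-dimensional subcode, then $\dim C(E)\geq r>\eta n$, so
Theorem~\ref{thm:main} forces $|E|\geq\delta n+r-\eta n$. Finally,
$k=Rn-O(n/\ell)$ by Proposition~\ref{prop:code}(1).
\end{proof}

\begin{cor}\label{cor:list}
Assume $\delta>0$. Then:
\begin{enumerate}
\item A word with at most $\delta n$ erased positions can be completed to a
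codeword of $C$ in at most $q^{\eta n}$ ways.
\item Every Hamming ball of radius $\delta n$ contains at most $2^nq^{\eta n}$
codewords.
\item $C$ has a linear subcode, not necessarily cyclic, of codimension at most
$n/\log_2q+\eta n+1$ and minimum distance greater than $\delta n$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $E$ is the set of erased positions, the completions, when they exist, form
a coset of $C(E)$.

(2) Apply (1) to the center of the ball and to each of the at most $2^n$ possible
sets of error positions.

(3) Let $s=\lfloor n/\log_2q+\eta n\rfloor+1$. A uniformly random linear map
$C\to\F_q^s$ kills a given nonzero word with probability $q^{-s}$. By (2), the
expected number of nonzero words of weight at most $\delta n$ in its kernel is
less than one.
\end{proof}

\begin{rem}
In (1), the fraction $\delta$ cannot be replaced by a constant larger than $1-R$,
since $\dim C(E)\geq|E|-(n-k)$. As for the minimum distance of $C$ itself, we have
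only the usual bound for a concatenated code, $d_1(C)\geq2(1-R)N$, which is of
order $n/\log n$.
\end{rem}

\section{Comparison with \cite{MP}}\label{s:comparison}

We finish by describing the long optimal codes of \cite{MP}. \emph{In this
section the letters have the meaning they have in that paper.} Thus
$M=\phi[\fp]$ is a torsion module of $\F_q$-dimension $nd$, and it is a vector
space over $L=\F_{q^m}$, where $m\mid n$. The Frobenius $\pi$ is an $\F_q$-linear
bijection of $M$ with
\[
\pi(\lambda v)=\lambda^{q^r}\pi(v),\qquad\lambda\in L,\ v\in M,
\]
where $\gcd(r,m)=1$. The commutative ring $S$ of operators on $M$ contains $\pi$,
and $\alpha\in M$ is chosen so that $s\mapsto s(\alpha)$ is a bijection $S\to M$.

Given an $\F_q$-basis $(s_j)$ of $S$, the rank-BCH code of designed distance
$\delta$ consists of the operators $f=\sum_jb_js_j$, $b_j\in L$, that vanish on
$\alpha,\pi(\alpha),\dots,\pi^{\delta-2}(\alpha)$. It is regarded as a rank-metric
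code in $L^{nd}\cong\Mat_{m\times nd}(\F_q)$ through the vector $(b_j)$. It is
shown in \cite{MP} that this code is MRD, and that for $nd=m$ it is a generalized
Gabidulin code \cite{KG}. The authors ask whether it is equivalent to a known
code when $nd>m$.

\begin{prop}\label{prop:sum}
The rank-BCH code of designed distance $\delta$ is equivalent, under
$\GL_{nd}(\F_q)$, to the direct sum of $nd/m$ copies of a generalized Gabidulin
code over $L$ of length $m$ and minimum rank distance $\delta$.
\end{prop}

\begin{proof}
Changing the basis of $S$ acts on the code by an element of $\GL_{nd}(\F_q)$, so
we may choose this basis freely. Let $(\lambda_a)$ be an $\F_q$-basis of $L$ and
let $(v_k)_{1\leq k\leq nd/m}$ be an $L$-basis of $M$. Define $s_{a,k}\in S$ by
$s_{a,k}(\alpha)=\lambda_av_k$. These elements form an $\F_q$-basis of $S$. Since
$S$ is commutative, for $f=\sum_{a,k}b_{a,k}s_{a,k}$ we have
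\[
f(\pi^i(\alpha))=\sum_{a,k}b_{a,k}\,\pi^i(\lambda_av_k)
=\sum_k\Bigl(\sum_ab_{a,k}\,\lambda_a^{q^{ri}}\Bigr)\pi^i(v_k).
\]
The map $\pi^i$ is a semilinear bijection, so the $\pi^i(v_k)$ again form an
$L$-basis of $M$. Hence $f$ is a codeword if and only if
\[
\sum_ab_{a,k}\,\lambda_a^{q^{ri}}=0\qquad
\text{for all }k\text{ and all }0\leq i\leq\delta-2 .
\]
For each $k$, these are the parity checks of the same generalized Gabidulin code,
imposed on the block $(b_{a,k})_a$.
\end{proof}

In the rank metric, then, a long optimal code arises by placing copies of a short
one side by side. In the Hamming metric such a direct sum has subcodes of linear
dimension on supports of arbitrarily small density, which is exactly the behavior
that Theorem~\ref{thm:main} excludes.

\end{document}
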